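\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm U}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}

\title{Bogomolny Monopoles of Every Mass on\\ Asymptotically Cylindrical $3$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an asymptotically cylindrical $3$-manifold $M$ of arbitrary topology carries irreducible smooth $\SU(2)$-monopoles with any prescribed masses and any prescribed positive charges at its ends, provided that the total charge is at least $b^2(M)$. Existence was previously known for $b^1(M)=b^2(M)=0$ and large mass.

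We also show that this bound on the charge is optimal. For instance, for every even $b\geq2$ there is a one-ended $M$ with $b^2(M)=b$ which has no monopole of charge $b-1$, whatever the mass.
\end{abstract}

\tableofcontents

\section{Introduction}

Monopoles are the $3$-dimensional counterparts of instantons. This paper determines how large the charge must be, in terms of the topology, to guarantee that they exist on a $3$-manifold with cylindrical ends.

\begin{definition}[Monopoles]
A \emph{monopole} on an oriented Riemannian $3$-manifold is a pair $(A,\Phi)$, consisting of a connection on a principal $\SU(2)$-bundle and a section of the adjoint bundle, which solves the \emph{Bogomolny equation} $*F_A=d_A\Phi$. It is \emph{irreducible} if its stabilizer in the gauge group is $\{\pm1\}$. We use the inner product $\langle X,Y\rangle=-2\tr(XY)$ on $\mathfrak{su}(2)$.
\end{definition}

Taubes (\cite{JT}) constructed monopoles on $\R^3$ by gluing. The method was extended to asymptotically flat manifolds by Floer (\cite{Fl}), to asymptotically hyperbolic ends by Braam (\cite{Br}), to $\R^2\times S^1$ by Foscolo (\cite{Fos}), to asymptotically conical manifolds with $b^2=0$ by Oliveira (\cite{Ol}), and to singular monopoles on rational homology spheres by Esfahani (\cite{Es}). We work in the following setting.

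\begin{definition}[Asymptotically Cylindrical $3$-Manifolds]
A connected complete oriented Riemannian $3$-manifold $(M,g)$ is \emph{asymptotically cylindrical (ACyl)} if the complement of a compact set $K$ is identified with $(1,\infty)_\rho\times\Sigma$, for a nonempty closed surface $(\Sigma,g_\Sigma)$, so that $g-(d\rho^2+g_\Sigma)$ and all its derivatives are $O(e^{-\delta\rho})$ for some $\delta>0$. We extend $\rho$ to a smooth positive function on $M$.
\end{definition}

Let $\Sigma_1,\cdots,\Sigma_l$ be the components of $\Sigma$. We put $V_j=\vol(\Sigma_j)$ and call $U_j=(1,\infty)\times\Sigma_j$ the $j$-th end.

\begin{definition}[Masses and Charges]
Let $\vec k\in\Z_{\geq0}^l$ and $\vec m\in\R^l$, with $m_j>0$ whenever $k_j=0$. A monopole has \emph{charges} $\vec k$ and \emph{masses} $\vec m$ if
\[
|\Phi|=m_j+\frac{4\pi k_j}{V_j}\rho+o(1)\qquad\text{on }U_j,\text{ as }\rho\to\infty .
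\]
Its \emph{total charge} is $n=k_1+\cdots+k_l$.
\end{definition}

By Lemma~\ref{lem:degree}, $k_j$ is the degree of $\Phi/|\Phi|$ on the $j$-th end, so this agrees with the definition of Wang and Kimura (\cite{WK}). They proved that if $b^1(M)=b^2(M)=0$, which forces $l=1$ and $\Sigma\cong S^2$, then irreducible monopoles of each charge $n\geq1$ exist for all sufficiently large masses. They expected their approach to extend to nonzero Betti numbers. Our main result needs neither vanishing Betti numbers nor large mass.

\begin{theorem}[Existence of $\SU(2)$-Monopoles]\label{thm:main}
Let $(M,g)$ be any ACyl $3$-manifold with $l$ ends, and let $k_1,\cdots,k_l$ be positive integers with
\[
n=k_1+\cdots+k_l\geq b^2(M).
\]
Then for every $\vec m\in\R^l$ there are infinitely many gauge equivalence classes of irreducible smooth $\SU(2)$-monopoles on $M$ with charges $\vec k$ and masses $\vec m$.
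\end{theorem}

The inequality is automatic when $b^2(M)\leq l$. This covers the manifolds of \cite{WK}, all $M$ with $b^1(M)=0$, and all cylinders $\R\times\Sigma$. In general it cannot be weakened.

\begin{theorem}[Optimality of the Bound]\label{thm:sharp}
For every $b\geq2$ there are an ACyl $3$-manifold $M$ with $b^2(M)=b$ and positive charges of total charge $b-1$ with the following property.
\begin{enumerate}
\item[(1)] If $b$ is even, then $M$ has one end, and there is no monopole with this charge, of any mass.
\item[(2)] If $b$ is odd, then $M$ has two ends, and $m_1-m_2$ takes at most one value on the monopoles with these charges.
\end{enumerate}
\end{theorem}

The monopoles of Theorem~\ref{thm:main} concentrate far out along the ends. For large mass we can also prescribe where they concentrate. Wang and Kimura associate to distinct points $p_1,\cdots,p_n$, charges $\vec k$ with sum $n$, and an average mass, a harmonic function $\phi_D$ on $M\setminus\{p_1,\cdots,p_n\}$. It is asymptotic to $-\operatorname{dist}(\cdot,p_i)^{-1}$ at $p_i$, and to $m_j+4\pi k_j\rho/V_j$ on $U_j$ for certain constants $m_j$ with the given average (\cite[Section 3.1]{WK}). It is the Higgs field of a $\U(1)$-Dirac monopole exactly when the periods of $*d\phi_D$ lie in $4\pi\Z$.

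\begin{theorem}[Desingularization of Dirac Monopoles]\label{thm:positions}
Let $n\geq1$ and $k_j\geq0$. Suppose that the periods of $*d\phi_D$ lie in $4\pi\Z$, and that no nonzero $L^2$ harmonic $1$-form vanishes at all of $p_1,\cdots,p_n$. Then for every large $t$ there is an irreducible smooth monopole $(A_t,\Phi_t)$ with charges $\vec k$ and masses $m_j+t+o(1)$, whose average is exactly $t+\frac1l\sum m_j$, such that $|\Phi_t|-t\to\phi_D$ in $L^2_{loc}(M)$.
\end{theorem}

\begin{remark}
If $b^2(M)=l-1$, then the condition on the periods always holds (\cite[Section 3.3]{WK}), and there are no nonzero $L^2$ harmonic $1$-forms. So Theorem~\ref{thm:positions} applies to all choices of points, and it contains the existence statement of \cite{WK}. Ends of charge zero are treated here only for large mass.
\end{remark}

The paper is arranged as follows.
\begin{itemize}
\item In Section~\ref{sec:prelim}, we solve the abelian Bogomolny equation modulo a space $\cH$ of harmonic $1$-forms of dimension $b^2(M)$.
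\item In Section~\ref{sec:dirac}, we construct families of approximate Dirac monopoles with the given masses, whose singularities are far away and whose obstruction in $\cH^*$ winds around the origin.
\item In Sections~\ref{sec:approx} and \ref{sec:genuine}, we insert PS monopoles, solve the nonlinear equation modulo the obstruction, and remove the obstruction by Brouwer's theorem.
\item In Section~\ref{sec:sharp}, we deduce Theorem~\ref{thm:sharp} from the residue theorem.
\end{itemize}

Two ideas come from Foscolo's work on periodic monopoles (\cite{Fos}): distant singularities make the Higgs field large at a fixed mass, and their positions can compensate for a cokernel. The second goes back to Taubes (\cite{Ta}). The weight used near the singularities is as in \cite{WK}. The main difficulty is that, for distant singularities, the components of the obstruction are exponentially small, at rates which depend on the component and on the end. We deal with this by a careful choice of the distances, followed by a topological argument which needs no transversality.

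\section{Preliminaries}\label{sec:prelim}

\subsection{Deformation Complexes}

Let $(A,\Phi)$ be a pair with error $e=*F_A-d_A\Phi$. The error of $(A,\Phi)+\xi$, where $\xi=(a,\varphi)$, is $e+d_2\xi+Q(\xi,\xi)$. Here $Q$ is symmetric and bilinear, and
\[
d_2\xi=*d_Aa-d_A\varphi+[\Phi,a],\qquad Q(\xi,\xi)=\tfrac12*[a\wedge a]-[a,\varphi].
\]
The adjoint of $d_2$ is $d_2^*u=(*d_Au-[\Phi,u],-d_A^*u)$. With $d_1^*\xi=-d_A^*a+[\Phi,\varphi]$, the operator $D=d_2\oplus d_1^*$ is elliptic. We use the standard Weitzenb\"ock formulas (\cite[Section 2.1]{WK})
\begin{gather}
d_2d_2^*u=\nabla_A^*\nabla_Au-[\Phi,[\Phi,u]]+\Ric(u)+*[e\wedge u],\qquad |d_1^*d_2^*u|\leq C|e||u|,\label{eq:W1}\\
\|\nabla_A\xi\|_{L^2}^2+\|[\Phi,\xi]\|_{L^2}^2\leq\|D\xi\|_{L^2}^2+C\int(|\Ric|+|F_A|+|d_A\Phi|)|\xi|^2,\label{eq:W2}
\end{gather}
the latter for compactly supported $\xi$.

\begin{lemma}\label{lem:degree}
Let $(A,\Phi)$ be a monopole with $|\Phi|=m+c\rho+o(1)$ on $U_j$, where $c>0$ or $c=0<m$. Put $\hat\Phi=\Phi/|\Phi|$. Then $d_A\hat\Phi$ is square integrable near infinity in $U_j$, and $cV_j=4\pi\deg\hat\Phi$.
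\end{lemma}
\begin{proof}
Since $d_A^*d_A\Phi=0$, we have $d^*d|\Phi|=-|\Phi||d_A\hat\Phi|^2$. Hence the flux $\mathcal F(R)=\int_{\{R\}\times\Sigma_j}*d|\Phi|$ is nondecreasing. For a bump function $\chi$ on $\R$ of integral $1$,
\[
\int\chi(s-R)\mathcal F(s)\,ds=\int_{U_j}|\Phi|\,d^*\big(\chi(\rho-R)d\rho\big)\longrightarrow cV_j .
\]
So $\mathcal F(R)\to cV_j$, which gives the integrability. Finally $*d|\Phi|=\langle F_A,\hat\Phi\rangle$, and the Chern--Weil formula gives $\mathcal F(R)=4\pi\deg\hat\Phi+O(\int_{\{R\}\times\Sigma_j}|d_A\hat\Phi|^2)$. The last term tends to $0$ along a sequence.
\end{proof}

\subsection{Analysis on Asymptotically Cylindrical $3$-Manifolds}

Fix $R_0$ with $K\subset\{\rho<R_0-1\}$. Let $\cH$ be the space of closed and coclosed $1$-forms $\alpha$ which on each $U_j$ are exponentially asymptotic to $c_j(\alpha)d\rho$, for a constant $c_j(\alpha)$. Then $*\cH$ is the space of bounded harmonic $2$-forms with the absolute boundary condition, and it maps isomorphically to $H^2(M;\R)$ (\cite{APS}, \cite[Theorem 5.9]{No}). The number $V_jc_j(\alpha)$ is the period of $*\alpha$ over $\Sigma_j$. By the exact sequence of the pair $(M,\Sigma)$, the map $(c_1,\cdots,c_l)$ has image $\{y\mid\sum V_jy_j=0\}$. Its kernel $\cH_0$ is the space of $L^2$ harmonic $1$-forms. Thus
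\[
\dim\cH=b^2(M),\qquad N:=\dim\cH_0=b^2(M)-l+1 .
\]
On the ends we write $\alpha=d\psi_\alpha$, where $\psi_\alpha-c_j(\alpha)\rho$ decays exponentially on $U_j$.

For a real $1$-form $f$, put
\[
\|f\|_*=\sum_{i\geq0}\|f\|_{L^6(\{i\leq\rho<i+1\})},\qquad \Pi f=\Big(\alpha\mapsto\int_M\langle f,\alpha\rangle\Big)\in\cH^*.
\]
Fix a linear map $\beta$ from $\cH^*$ to smooth compactly supported $1$-forms with $\Pi\circ\beta=\mathrm{Id}$. Let $D_0(a,\varphi)=(*da-d\varphi,-d^*a)$ on real forms.

\begin{proposition}\label{prop:abelian}
There is a linear map $f\mapsto\mathcal G_0f=(a,\varphi)$, defined for $\|f\|_*<\infty$, such that
\[
D_0\mathcal G_0f=(f-\beta(\Pi f),0),\qquad\|\mathcal G_0f\|_{L^\infty}\leq C\|f\|_*,
\]
and $\varphi\to0$ along the ends.
\end{proposition}
\begin{proof}
We may assume $\Pi f=0$. Let $\chi$ be a cut-off function supported in $\{\rho>R_0-1\}$ and equal to $1$ on $\{\rho\geq R_0\}$.

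\textbf{(1) The cylinder.} For the product metric on $\R\times\Sigma$, the operator $D_0$ has the form $J(\partial_\rho+B)$, with $J$ an isometry and $B$ elliptic and self-adjoint on $\Sigma$. We solve this model equation with source $(f,0)$, extended by zero from $\{\rho\geq R_0\}$. To do so, integrate the positive eigenmodes of $B$ from $-\infty$ and all the others from $+\infty$. The integral kernel has norm at most $1$ on $L^2(\Sigma)$. So the solution $\zeta_1$ satisfies $\|\zeta_1(\rho)\|_{L^2(\Sigma)}\leq C\|f\|_*$, and this norm tends to $0$ as $\rho\to\infty$. By interior estimates, the same holds for its $L^2_1$-norms on unit slabs. Hence, for small $\epsilon>0$, the remainder $(f,0)-D_0(\chi\zeta_1)$ has norm at most $C\|f\|_*$ in $e^{-\epsilon\rho}L^2$. By Stokes' theorem it is orthogonal to $\cH\times\{0\}$.

\textbf{(2) The remainder.} Let $\mathcal X$ be the sum of $e^{-\epsilon\rho}L^2_1$ and the space of pairs $(\chi a_\infty,0)$, where $a_\infty$ is a translation invariant harmonic $1$-form on $\R\times\Sigma$. By the Lockhart--McOwen theory (\cite{LM}), $D_0:\mathcal X\to e^{-\epsilon\rho}L^2$ is Fredholm. Moreover, any $(\alpha,h)$ annihilating its image solves $D_0(\alpha,h)=0$ and converges exponentially to a translation invariant harmonic pair $(\alpha_\infty,h_\infty)$. Then $h$ is harmonic and $dh$ decays, so $h$ is constant, and $\alpha$ is closed and coclosed. The pairing of $(\alpha,h)$ with $D_0(\chi a_\infty,0)$ is $\pm\int_\Sigma\alpha_\infty\wedge a_\infty\pm h\int_\Sigma a_\infty(\partial_\rho)$. This vanishes for all $a_\infty$ only if $h=0$ and $\alpha\in\cH$. So the remainder is $D_0\zeta_2$, where $\zeta_2\in\mathcal X$ is given by a fixed bounded right inverse.

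Put $\mathcal G_0f=\chi\zeta_1+\zeta_2$. Interior $L^6_1$-estimates and $L^6_1\subset C^0$ give the uniform bound. Applied to $\mathcal G_0f-(\chi a_\infty,0)$, they give $\varphi\to0$.
\end{proof}

We also need to know that forms in $\cH_0$ do not decay too fast. For $R\geq R_0$, define a quadratic form on $\cH_0$ by
\[
H_j(R,\alpha)=\int_{\{R\}\times\Sigma_j}\psi_\alpha^2\,|d\rho| .
\]

\begin{lemma}\label{lem:frequency}
The form $H_j(R,\cdot)$ is positive definite and tends to $0$ as $R\to\infty$. There are constants $C,\mu_0>0$ such that, if $H_j(R,\alpha)\leq1$, then
\[
|\psi_\alpha|+|\alpha|\leq Ce^{\mu_0\max\{R-\rho,0\}}\quad\text{on }U_j\cap\{\rho\geq R_0\},\qquad\sup_M|\alpha|\leq Ce^{\mu_0R}.
\]
\end{lemma}
\begin{proof}
If $H_j(R,\alpha)=0$, then $\psi=\psi_\alpha$ vanishes for $\rho\geq R$ on $U_j$ by the maximum principle, so $\alpha=0$ by unique continuation. For $\alpha\neq0$, we use Almgren's frequency function (\cite{GL}). Let $H=H_j(R,\alpha)$, let $\nu=\nabla\rho/|d\rho|$, and put
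\[
I(R)=\int_{U_j\cap\{\rho>R\}}|d\psi|^2=-\int_{\{R\}\times\Sigma_j}\psi\,\partial_\nu\psi .
\]
Since $\nabla d\rho=O(e^{-\delta\rho})$, we have $H'=-2I+O(e^{-\delta R})H$. For $Y=\nabla\rho/|d\rho|^2$, the divergence of $|d\psi|^2Y-2(Y\psi)\nabla\psi$ is $O(e^{-\delta\rho})|d\psi|^2$. Integrating it over $\{\rho>R\}$ and using the Cauchy--Schwarz inequality,
\[
I'=-2\int_{\{R\}\times\Sigma_j}\frac{(\partial_\nu\psi)^2}{|d\rho|}+O(e^{-\delta R})I\leq-\frac{2I^2}{H}+Ce^{-\delta R}I .
\]
Thus $(\log(I/H))'\leq Ce^{-\delta R}$. Since $\cH_0$ is finite dimensional, $I/H$ is bounded independently of $R$ and $\alpha$. Hence $-2\mu_0\leq(\log H)'\leq Ce^{-\delta R}$ for some $\mu_0$. The bounds now follow from interior estimates and the equivalence of all norms on $\cH_0$.
\end{proof}

\section{Dirac Monopoles}\label{sec:dirac}

\subsection{Approximate Dirac Monopoles}\label{sub:approxdirac}

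For a set $S=\{p_1,\cdots,p_n\}\subset M$, let $r=\operatorname{dist}(\cdot,S)$. In oriented normal coordinates at $p_i$, let $F_E=*_Ed(-1/r)$, where $*_E$ is the Euclidean Hodge star. Let $\omega_j=\frac{4\pi}{V_j}\vol_{\Sigma_j}$, a closed $2$-form on $U_j$. We fix $\Lambda\geq1$ and a number $r_0\in(0,1)$ less than one tenth of the injectivity radius.

\begin{definition}\label{def:model}
An \emph{approximate Dirac monopole} of scale $\lambda$, with charges $\vec k$ and masses $\vec m$, consists of $S$, a smooth function $\phi$ on $M\setminus S$, and a smooth closed $2$-form $F$ on $M\setminus S$ with periods in $4\pi\Z$, subject to the following conditions.
\begin{enumerate}
\item[(1)] The balls $B_{2r_0}(p_i)$ are disjoint. On them $F=F_E$ and $\phi=\lambda_i-1/r$, with $\lambda\leq\lambda_i\leq\Lambda\lambda$.
\item[(2)] On $\{r\geq r_0\}$ we have $\phi\geq\lambda$ and $|F|+|d\phi|\leq\Lambda$. The error $e_D=*F-d\phi$ satisfies $\|e_D\|_*\leq\Lambda$.
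\item[(3)] Near infinity in $U_j$ we have $F=k_j\omega_j$ and $\phi=m_j+4\pi k_j\rho/V_j$.
\end{enumerate}
In a \emph{family}, parametrized by a closed ball $Z$, we require that $p_i$, $\lambda_i$, $F$ and $\phi$ vary continuously (the last two in $C^\infty_{loc}$ off $S$), and that (3) holds outside a fixed compact set.
\end{definition}

The error $e_D$ is bounded, since $*-*_E=O(r^2)$. It need not be small. We call $-\Pi e_D\in\cH^*$ the \emph{obstruction}.

The exact equalities in (1) and (3) are only a normalization. Suppose that they hold up to a term $(da,\varphi)$, where $(a,\varphi)$ is $O(r)$ near $S$ with $da,d\varphi$ bounded, and decays exponentially with its derivatives. Then we can cut off $(a,\varphi)$ and subtract. By Stokes' theorem, this changes neither the periods nor the obstruction.

\subsection{Dirac Monopoles with Distant Singularities}\label{sub:distant}

For the rest of this section we assume the hypotheses of Theorem~\ref{thm:main}. Assign each index $i\in\{1,\cdots,n\}$ to an end $j(i)$, with $k_j$ indices assigned to the $j$-th end. Fix $L\geq1$. Suppose that we are given \emph{levels} $s_i>R_0+L$ and a number $t$ with
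\begin{equation}\label{eq:levels}
m_j+\frac{4\pi}{V_j}\sum_{j(i)=j}s_i=t\qquad(j=1,\cdots,l).
\end{equation}

\begin{lemma}\label{lem:distant}
Let the balls $B_{5r_0}(p_i)$ be disjoint and contained in $U_{j(i)}\cap\{|\rho-s_i|<L\}$, and let $t$ be large. Then there is an approximate Dirac monopole of scale $t/2$, with singularities $p_i$, charges $\vec k$ and masses $\vec m$, which depends continuously on the points. The constant $\Lambda$ is independent of the points, the levels and $t$. We have $\phi=t$ on $\{\rho\leq R_0\}$, and
\begin{equation}\label{eq:obstruction}
-\Pi e_D(\alpha)=4\pi\sum_{i=1}^n\big(\psi_\alpha(p_i)-c_{j(i)}(\alpha)s_i\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\theta\geq0$ be a smooth function with $\theta(s)=\max\{s,0\}$ for $|s|\geq1$. Let $\eta_i$ be a radial cut-off function, equal to $1$ on $B_{4r_0}(p_i)$ and supported in $B_{5r_0}(p_i)$. With $j=j(i)$, define on $U_j$
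\[
\phi_i=-\frac{\eta_i}{r}+\frac{4\pi}{V_j}\theta(\rho-s_i),\qquad F_i=\eta_iF_E+\theta'(\rho-s_i)\omega_j+\tau_i,
\]
and extend by zero. Here $\tau_i$ is a compactly supported primitive, in the slab $\{|\rho-s_i|<L+1\}$, of the $3$-form $-d\eta_i\wedge F_E-\theta''(\rho-s_i)d\rho\wedge\omega_j$, which has integral $4\pi-4\pi=0$. We choose $\tau_i$ by a fixed linear operator on the slab, so it is bounded with all its derivatives.

The form $F_i$ is closed off $p_i$. As a current, it differs from $4\pi$ times the ray from $p_i$ to infinity by a closed current supported in a half-cylinder, and such a current is exact. So its periods lie in $4\pi\Z$.

Put $F=\sum F_i$ and $\phi=t+\sum\phi_i$, and normalize on the balls $B_{3r_0}(p_i)$ using radial primitives. Condition (3) follows from \eqref{eq:levels}. So does $s_i\leq Ct$, which gives $t\leq\lambda_i\leq Ct$. The error is bounded on the $n$ slabs and is $O(e^{-\delta\rho})$ elsewhere, which gives (2).

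Since $F$ is supported in the ends, where $\alpha=d\psi_\alpha$, Stokes' theorem gives
\begin{align*}
\int_{\{\rho\leq R\}}\alpha\wedge F&=\sum_j4\pi k_jc_j(\alpha)R-4\pi\sum_i\psi_\alpha(p_i)+o(1),\\
\int_{\{\rho\leq R\}}\langle\alpha,d\phi\rangle&=\sum_j\Big(m_j+\frac{4\pi k_j}{V_j}R\Big)V_jc_j(\alpha)+o(1).
\end{align*}
Hence $-\Pi e_D(\alpha)=4\pi\sum\psi_\alpha(p_i)+\sum V_jc_j(\alpha)m_j$. Now use \eqref{eq:levels} and $\sum V_jc_j(\alpha)=0$.
\end{proof}

\subsection{Choice of the Levels}

We choose the levels so that no end sees too much of $\cH_0$. Equalizing traces in this way resembles Forster's radial isotropic position (\cite{For}).

\begin{lemma}\label{lem:levels}
There is a sequence of vectors $(R_1,\cdots,R_l)$ with $\min_jR_j\to\infty$ such that the forms $q_j=H_j(R_j,\cdot)$ and $q=\sum q_j$ on $\cH_0$ satisfy
\[
\ell_j:=\tr_q(q_j)\leq k_j-1+\tfrac1l\qquad(j=1,\cdots,l).
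\]
\end{lemma}
\begin{proof}
This is trivial if $N=0$. Otherwise, since $\sum(k_j-1+\frac1l)=n-l+1\geq N$, we can choose $\ell_j^*\in(0,k_j-1+\frac1l]$ with $\sum\ell_j^*=N$. Note that $\sum\ell_j=N$ for every vector. By Lemma~\ref{lem:frequency}, $\ell_j\to0$ if $R_j\to\infty$ while some other coordinate stays bounded.

For large $\nu$, consider the simplex $\{R_j\geq R_0,\ \sum R_j=\nu\}$ and its closed subsets $E_j=\{\ell_j\leq\ell_j^*\}$. They cover the simplex. A point of a proper face has a coordinate equal to $R_0$, so it lies in $E_j$ for the index $j$ of its largest coordinate. Thus the face spanned by the vertices indexed by $J$ is covered by the $E_j$ with $j\in J$. By the Knaster--Kuratowski--Mazurkiewicz lemma, the $E_j$ have a common point, and there $\ell_j=\ell_j^*$ for all $j$. Since every $\ell_j^*$ is positive, no coordinate of this point can stay bounded as $\nu\to\infty$.
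\end{proof}

For each vector of this sequence, put $t=\max_j(m_j+4\pi k_jR_j/V_j)$. After passing to a subsequence, the maximum is attained at a fixed index $j_0$. In the $j$-th end we give the level $R_j$ to the first $k_j-1$ indices, and determine the level of the \emph{last} index by \eqref{eq:levels}. Then $s_i\geq R_{j(i)}$ for all $i$, with equality also for the last index of the end $j_0$.

Fix a complement $\cH_1$ of $\cH_0$ in $\cH$, and let $\cV=\R^N\oplus\cH_1$, with a fixed Euclidean norm. A $q$-orthonormal basis of $\cH_0$ gives an isomorphism $\iota:\cV\to\cH$, which varies along the sequence. The functional $c_j(v):=c_j(\iota v)$ does not vary. For $v\in\cV$, consider the translated functions
\begin{equation}\label{eq:translated}
(s,y)\mapsto\psi_{\iota v}(s+s_i,y)-c_{j(i)}(v)s_i,\qquad(s,y)\in X_i:=\R\times\Sigma_{j(i)} .
\end{equation}
They are locally uniformly bounded by Lemma~\ref{lem:frequency}. Along a subsequence they converge in $C^\infty_{loc}$ to functions $\psi_{i,v}$, which are linear in $v$ and harmonic for the product metric. We may also assume that the forms $\iota^*q_j$ converge to forms $q_j^\infty$ on $\R^N$, whose sum is the standard one, and that each $s_i-s_{i'}$ converges in $[-\infty,\infty]$.

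We say that the index $i$ \emph{sees} a subspace $V\subset\cV$ if $\psi_{i,v}$ is nonconstant for some $v\in V$.

\begin{lemma}\label{lem:hall}
Every subspace $V\subset\cV$ is seen by at least $\dim V$ indices.
\end{lemma}
\begin{proof}
We claim that the mean of $\psi_{i,v}$ over $\{s\}\times\Sigma_{j(i)}$ is $c_{j(i)}(v)s$. This is clear for $v\in\cH_1$. For $v\in\R^N$, the form $*\iota v$ has zero period over $\Sigma_j$. So, by Lemma~\ref{lem:frequency}, the mean of $\psi_{\iota v}$ over $\{\rho\}\times\Sigma_j$ has derivative $O(e^{-\delta\rho})$ for $\rho\geq R_j-|s|$, uniformly along the sequence. This mean tends to $0$ at infinity, and the claim follows.

Let $V_0=V\cap\R^N$, $J=\{j\mid c_j|_V\neq0\}$ and $J_0=\{j\mid q_j^\infty|_{V_0}\neq0\}$. By the claim, $V$ is seen by every index of an end in $J$. It is also seen by every index of level $R_j$ in an end $j\in J_0$, since $\int_{\{0\}\times\Sigma_j}\psi_{i,v}^2=q_j^\infty(v)$ for $v\in V_0$. The relation $\sum V_jc_j=0$ and Lemma~\ref{lem:levels} give
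\[
\dim V\leq\dim V_0+\max\{|J|-1,0\},\qquad\dim V_0=\sum_{j\in J_0}\tr(q_j^\infty|_{V_0})\leq\sum_{j\in J_0}(k_j-1)+\frac{|J_0|}l .
\]
If $|J_0|<l$, then $\dim V_0\leq\sum_{J_0}(k_j-1)$, as both sides are integers. Counting the first $k_j-1$ indices for $j\in J_0$ and the last index for $j\in J$, we find at least $\dim V_0+|J|\geq\dim V$ indices.

If $|J_0|=l$, then the last index of the end $j_0$ also sees $V$. We find at least $n-l+\max\{|J|,1\}\geq N+\max\{|J|-1,0\}\geq\dim V$ indices.
\end{proof}

\subsection{Choice of the Singularities}

The next lemma is in the spirit of B\'ar\'any's colorful Carath\'eodory theorem (\cite{Ba}), and its proof uses disjoint refinements as in Ostrand's characterization of dimension (\cite{Os}).

\begin{lemma}\label{lem:cover}
There are a closed ball $Z\subset\cV$ centered at $0$ and continuous maps $x_i:Z\to X_i$, each factoring through a finite tree, such that
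\[
\sum_{i=1}^n\psi_{i,z}(x_i(z))>1\qquad\text{for all }z\in\partial Z .
\]
\end{lemma}
\begin{proof}
Let $d=\dim\cV$, which we may assume positive. Fix base points $o_i\in X_i$, and put $\tilde\psi_{i,v}=\psi_{i,v}-\psi_{i,v}(o_i)$. Choose $B>n+1+\sup_{|v|\leq2}|\sum_i\psi_{i,v}(o_i)|$. Call a path from $o_i$ \emph{good for $v$} if $\tilde\psi_{i,v}>-1$ along it and $\tilde\psi_{i,v}>B$ at its endpoint.

\textbf{(1) Good paths.} If $\tilde\psi_{i,v}\not\equiv0$, then a good path exists. Otherwise $\tilde\psi_{i,v}\leq B$ on the component $\Omega$ of $\{\tilde\psi_{i,v}>-1\}$ containing $o_i$. Then $(\tilde\psi_{i,v}+1)1_\Omega$ is a bounded subharmonic function on the cylinder $X_i$. Such a function is constant, so $\tilde\psi_{i,v}\equiv0$.

\textbf{(2) Coordinates.} Let $W_i\subset\cV^*$ be the span of the functionals $v\mapsto\tilde\psi_{i,v}(x)$, $x\in X_i$. For $I\subset\{1,\cdots,n\}$, Lemma~\ref{lem:hall} applied to the annihilator of $\sum_{i\in I}W_i$ gives $\dim\sum_{i\in I}W_i\geq d-n+|I|$. By Rado's theorem (\cite{Ra}), these inequalities imply that $\cV^*$ has a basis whose elements lie in distinct $W_i$, say in $W_1,\cdots,W_d$. Hence, for generic bases $\{y_{ia}\}_a$ of these $W_i$, every tuple $(y_{1a_1},\cdots,y_{da_d})$ is a basis of $\cV^*$.

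Only countably many points of $\cV$ have rational coordinates in one of these bases. Choose the radius of $Z$ in $[1,2]$ so that $\partial Z$ contains none of them. Then $\partial Z$ is the union of the sets
\[
S_i=\{z\in\partial Z\mid y_{ia}(z)\notin\mathbb Q\text{ for all }a\},\qquad i=1,\cdots,d .
\]

\textbf{(3) Disjoint covers.} A \emph{box} of color $i$ is a subset of $\partial Z$ defined by confining each $y_{ia}$ to an open interval with rational endpoints. Its boundary does not meet $S_i$. Enumerate as $\Omega_{i1},\Omega_{i2},\cdots$ the boxes of color $i$ for which a single path $\gamma_{ik}:[0,1]\to X_i$ is good for all points of the box. These boxes cover $S_i$, by (1) and because $\tilde\psi_{i,z}$ depends only on the numbers $y_{ia}(z)$. For fixed $i$, the open sets $\Omega'_{ik}=\Omega_{ik}\setminus\bigcup_{k'<k}\overline{\Omega_{ik'}}$ are disjoint and still cover $S_i$.

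By compactness, finitely many of the sets $\Omega'_{ik}$, of all colors, cover $\partial Z$. Choose continuous functions $u_{ik}:\partial Z\to[0,1]$, supported in these sets, whose maximum is $1$ at every point. For $z\in\partial Z$ and $0\leq s\leq1$, put $x_i(sz)=\gamma_{ik}(s\,u_{ik}(z))$ if $z$ lies in one of the chosen $\Omega'_{ik}$. Put $x_i(sz)=o_i$ otherwise, and for $i>d$. On $\partial Z$, one term of $\sum_i\tilde\psi_{i,z}(x_i(z))$ exceeds $B$ and all the others exceed $-1$.
\end{proof}

\begin{proposition}\label{prop:family}
There are constants $r_0,\Lambda,C$ and $\mu\geq1$, and a sequence of scales $\lambda\to\infty$, with the following property. For each of these scales there is a family of approximate Dirac monopoles with charges $\vec k$ and masses $\vec m$, parametrized by a solid ellipsoid in $\cH$ centered at $0$, such that the member indexed by any boundary point $\alpha$ satisfies
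\[
-\Pi e_D(\alpha)\geq1,\qquad\|e^{-\mu r}\alpha\|_{L^2}\leq C .
\]
\end{proposition}
\begin{proof}
The inequality of Lemma~\ref{lem:cover} survives a small perturbation of the trees. By general position in dimension $3$, we may therefore assume that two trees in the same end are disjoint after the shift by $\lim(s_i-s_{i'})$, whenever this limit is finite. Let $p_i(z)\in U_{j(i)}$ be the translate of $x_i(z)$ by $s_i$. Far along the sequence, these points satisfy the hypotheses of Lemma~\ref{lem:distant} with fixed $r_0$ and $L$. This gives a family over $\iota Z$. The first inequality follows from \eqref{eq:obstruction}, Lemma~\ref{lem:cover}, and the convergence of \eqref{eq:translated}.

For the second, we claim that $|\alpha(x)|\leq Ce^{\mu_0\operatorname{dist}(x,p_i)}$ for all $\alpha\in\iota Z$, all $x$ and all $i$. The $\cH_1$-component of $\alpha$ is uniformly bounded. For the $\cH_0$-component, apply Lemma~\ref{lem:frequency} with $j=j(i)$ and $R=R_j$. If $x\in U_j\cap\{\rho\geq R_0\}$, then $\operatorname{dist}(x,p_i)\geq R_j-\rho(x)-C$, and we use the first bound of that lemma. Otherwise $\operatorname{dist}(x,p_i)\geq R_j-C$, and we use the second. Thus $|\alpha|\leq Ce^{\mu_0r}$, and we take $\mu=\mu_0+1$.
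\end{proof}

\section{Approximate Solutions}\label{sec:approx}

In this section and the next, $(S,F,\phi)$ is any approximate Dirac monopole with $n\geq1$, and $\mu\geq1$ is fixed. The constants $C$ and the lower bounds on $\lambda$ depend only on $M,n,r_0,\Lambda$ and $\mu$.

\subsection{PS Monopoles}

Let $\mathsf T=(\mathsf T_1,\mathsf T_2,\mathsf T_3)$ be an orthonormal basis of $\mathfrak{su}(2)$ with $[\mathsf T_a,\mathsf T_b]=-\sum_c\varepsilon_{abc}\mathsf T_c$. On $\R^3\setminus\{0\}$, with $r=|x|$ and $\hat x=x/r$, the connection $A_E=-r^{-1}(\hat x\times\mathsf T)\cdot dx$ preserves $\hat\sigma=\hat x\cdot\mathsf T$ and has curvature $F_E\hat\sigma$. The Prasad--Sommerfield (PS) monopole of mass $\lambda$ (\cite[Section IV.1]{JT}) is the smooth solution on $\R^3$ given by
\[
\Big(A_E,\big(\lambda-\tfrac1r\big)\hat\sigma\Big)+\vartheta^\lambda,\qquad
\vartheta^\lambda=\Big(\frac{\lambda}{\sinh\lambda r}(\hat x\times\mathsf T)\cdot dx,\ \lambda(\coth\lambda r-1)\hat\sigma\Big).
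\]
Its curvature is $O(\lambda^2(1+\lambda r)^{-2})$. Where $\lambda r\geq1$, we have $\lambda|\vartheta^\lambda|+|\nabla_{A_E}\vartheta^\lambda|\leq C\lambda^2e^{-\lambda r}$.

\subsection{Pre-gluing}

By the condition on its periods, $F$ determines an $\SU(2)$-connection $A_D$ over $M\setminus S$ with a parallel unit section $\hat\sigma$ and curvature $F\hat\sigma$, up to twisting by a flat line bundle. Each punctured ball $B_{2r_0}(p_i)\setminus\{p_i\}$ is simply connected, so there we can identify $(A_D,\hat\sigma)$ with $(A_E,\hat\sigma)$. This extends the bundle over $M$.

Let $\eta(r)$ be a cut-off function, equal to $1$ for $r\leq r_0/2$ and supported in $r<r_0$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. On $B_{r_0}(p_i)$ we define
\[
(A_\app,\Phi_\app)=(A_D,\phi\hat\sigma)+\eta\,\vartheta^{\lambda_i},\qquad\sigma=\chi(\lambda_ir)\hat\sigma .
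\]
Elsewhere we put $(A_\app,\Phi_\app)=(A_D,\phi\hat\sigma)$ and $\sigma=\hat\sigma$. All of these are smooth on $M$.

\begin{lemma}\label{lem:continuity}
For a family, the choices can be made so that the triples $(A_\app,\Phi_\app,\sigma)$ live on a fixed bundle and vary continuously, in the sense that their differences are small in $C^1$ uniformly on $M$.
\end{lemma}
\begin{proof}
Use a global frame of $TM$ to define normal coordinates, and fix $z_0\in Z$. Since $Z$ is contractible, the parametrized isotopy extension theorem gives a continuous family of diffeomorphisms $\Theta_z$, equal to the identity outside a compact set and for $z=z_0$, which carry the normal coordinates on $B_{3r_0/2}(p_i(z_0))$ to those at $p_i(z)$. The closed form $\Theta_z^*F_z-F_{z_0}$ vanishes on these balls and near infinity. Its periods lie in $4\pi\Z$ and are continuous in $z$, so they vanish.

By Hodge theory on a compact domain, it has a primitive $a_z$ which is continuous in $z$. After adding exact forms, $a_z$ vanishes on the balls $B_{r_0}(p_i(z_0))$ and is translation invariant near infinity. Trivialize the bundle constructed for $z_0$. For the parameter $z$, take the push-forwards of $A_D+a_z\hat\sigma$ and $\hat\sigma$ by $\Theta_z$.
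\end{proof}

\subsection{Error Term Estimation}

Put $e_0=*F_{A_\app}-d_{A_\app}\Phi_\app$ and $w=\min\{1,r+\lambda^{-1}\}$. From now on $\nabla$, $d_2$ and $D$ refer to $(A_\app,\Phi_\app)$.

\begin{lemma}\label{lem:error}
For large $\lambda$, the following hold.
\begin{enumerate}
\item[(1)] $|e_0|\leq C$ and $|F_{A_\app}|+|\nabla\Phi_\app|\leq Cw^{-2}$.
\item[(2)] $|e_0-e_D\sigma|\leq Ce^{-\lambda r/2}$ and $|\nabla\sigma|\leq C\lambda e^{-\lambda r/2}$.
\item[(3)] $[\Phi_\app,\sigma]=0$, and $|[\sigma,X]|\leq C\lambda^{-1}|[\Phi_\app,X]|$ for every $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Where $r\geq r_0$, we have $e_0=e_D\sigma$ and $\nabla\sigma=0$, and everything follows from Definition~\ref{def:model}(2). Where $r_0/2\leq r\leq r_0$, the term $\eta\vartheta^{\lambda_i}$ changes the curvature and the error by $O(\lambda^2e^{-\lambda r})$.

Where $r\leq r_0/2$, we have $e_0=(*-*_E)F_{A_\app}$ and $e_D=(*-*_E)F_E$, with $*-*_E=O(r^2)$. Both are bounded, and $|e_0-e_D\sigma|\leq Cr^2\lambda^2e^{-\lambda r}$ for $\lambda_ir\geq2$. The bound on $\nabla\sigma$ follows from that on $\vartheta^{\lambda_i}$. For (3), note that $\Phi_\app$ is a multiple of $\hat\sigma$, of norm at least $\lambda/C$ on the support of $\sigma$.
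\end{proof}

\section{Genuine Solutions}\label{sec:genuine}

\subsection{Weighted Sobolev Spaces}

Let $W=e^{\mu r}$. For adjoint-valued $1$-forms $f,u$ and pairs $\xi$, define
\begin{gather*}
\|f\|_0=\|wWf\|_{L^2},\qquad\|u\|_{\mathcal E}^2=\|u\|_{L^2}^2+\|\nabla u\|_{L^2}^2+\|[\Phi_\app,u]\|_{L^2}^2,\\
\|\xi\|_1=\|W\xi\|_{L^2}+\|wW\nabla\xi\|_{L^2}+\|wW[\Phi_\app,\xi]\|_{L^2}.
\end{gather*}
Since $M$ has bounded geometry, the inequalities of Kato, Hardy and Sobolev give
\begin{equation}\label{eq:hardy}
\|w^{-1}u\|_{L^2}+\|u\|_{L^6}\leq C\|u\|_{\mathcal E},\qquad\|wW\xi\|_{L^6}\leq C\|\xi\|_1 .
\end{equation}
By H\"older's inequality, $\|w^{3/4}W\xi\|_{L^4}\leq\|W\xi\|_{L^2}^{1/4}\|wW\xi\|_{L^6}^{3/4}\leq C\|\xi\|_1$. As $w\geq\lambda^{-1}$ and $W\geq1$, we obtain
\begin{equation}\label{eq:quadratic}
\|Q(\xi,\xi')\|_0\leq C\lambda^{1/2}\|\xi\|_1\|\xi'\|_1 .
\end{equation}

\subsection{Solving Linear Equations}

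We invert $d_2d_2^*+\kappa$, for a large constant $\kappa$, rather than $d_2d_2^*$. This operator is coercive whatever the topology, and its inverse preserves decay away from $S$. By Lemma~\ref{lem:error}(1), we can fix $\kappa$, independently of $\lambda$, which exceeds the norm of $u\mapsto\Ric(u)+*[e_0\wedge u]$ by at least $\mu^2+1$.

\begin{proposition}\label{prop:linear}
If $\|f\|_0<\infty$, then there is a unique $u$ with $\|u\|_{\mathcal E}<\infty$ and $d_2d_2^*u+\kappa u=f$. It satisfies $\|Wu\|_{\mathcal E}+\|d_2^*u\|_1\leq C\|f\|_0$.
\end{proposition}
\begin{proof}
Let $\mathcal B$ be the bilinear form of $d_2d_2^*+\kappa$. By \eqref{eq:W1}, it is bounded and satisfies $\mathcal B(u,u)\geq\|u\|_{\mathcal E}^2+\mu^2\|u\|_{L^2}^2$. By \eqref{eq:hardy}, the Lax--Milgram theorem applies and gives $u$. For $W_R=\min\{W,R\}$ we have $|dW_R|\leq\mu W_R$, so
\[
\|W_Ru\|_{\mathcal E}^2\leq\mathcal B(W_Ru,W_Ru)-\big\||dW_R|u\big\|_{L^2}^2=\langle f,W_R^2u\rangle_{L^2}\leq C\|f\|_0\|W_Ru\|_{\mathcal E}.
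\]
Letting $R\to\infty$ gives the bound on $Wu$.

It follows that $\xi=d_2^*u$ satisfies $\|W\xi\|_{L^2}\leq C\|f\|_0$. By \eqref{eq:W1}, $|D\xi|\leq|f|+C|u|$, so $\xi\in L^2_{1,loc}$. Apply \eqref{eq:W2} to $wW\xi$, multiplied by exhausting cut-off functions with bounded gradient. Since $|d(wW)|\leq CW$ and the curvature terms are $O(w^{-2})$, we obtain $\|\xi\|_1\leq C(\|wWD\xi\|_{L^2}+\|W\xi\|_{L^2})\leq C\|f\|_0$.
\end{proof}

\subsection{Quadratic Terms and the Contraction Mapping Theorem}

\begin{theorem}\label{thm:gluing}
If $\lambda$ is large, then there are a smooth pair $(A,\Phi)$ and an element $\cO\in\cH^*$ with the following properties.
\begin{enumerate}
\item[(1)] $|(\cO+\Pi e_D)(\alpha)|\leq C\lambda^{-3/2}\|e^{-\mu r}\alpha\|_{L^2}$ for all $\alpha\in\cH$.
\item[(2)] In a family, $\cO$ depends continuously on the parameter.
\item[(3)] If $\cO=0$, then $(A,\Phi)$ is an irreducible monopole with charges $\vec k$ and masses $\vec m$.
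\end{enumerate}
\end{theorem}
\begin{proof}
Given $f$, let $u$ be as in Proposition~\ref{prop:linear}, and put
\[
\xi=d_2^*u,\qquad h=\kappa\langle u,\sigma\rangle-e_D,\qquad\zeta=(a,\varphi)=\mathcal G_0h,\qquad\cO=\Pi h .
\]
Since $r\geq\min_i|\rho-\rho(p_i)|-C$, the suprema of $W^{-1}$ over the unit slabs have bounded sum. Hence, by \eqref{eq:hardy} and Proposition~\ref{prop:abelian},
\begin{equation}\label{eq:zeta}
\|\langle u,\sigma\rangle\|_*\leq C\|Wu\|_{L^6}\leq C\|f\|_0,\qquad\|\zeta\|_{L^\infty}\leq C(1+\|f\|_0).
\end{equation}
We set
\[
(A,\Phi)=(A_\app,\Phi_\app)+\xi+\zeta\sigma .
\]

\textbf{The fixed point.} By Lemma~\ref{lem:error}(3), $d_2(\zeta\sigma)=(h-\beta(\cO))\sigma-*(a\wedge\nabla\sigma)-\varphi\nabla\sigma$. Also $d_2\xi=f-\kappa u$ and $Q(\zeta\sigma,\zeta\sigma)=0$. Therefore
\[
*F_A-d_A\Phi=f-T(f)-\beta(\cO)\sigma,
\]
where
\[
T(f)=(e_D\sigma-e_0)+\kappa\big(u-\langle u,\sigma\rangle\sigma\big)+*(a\wedge\nabla\sigma)+\varphi\nabla\sigma-2Q(\xi,\zeta\sigma)-Q(\xi,\xi).
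\]
Lemma~\ref{lem:error}(2) gives $\|e_D\sigma-e_0\|_0\leq C\lambda^{-5/2}$ and $\|\nabla\sigma\|_0\leq C\lambda^{-3/2}$. Where $r\geq2/\lambda$, we have $|u-\langle u,\sigma\rangle\sigma|=|[\sigma,u]|$, and elsewhere $w\leq3/\lambda$. Moreover $|Q(\xi,\zeta\sigma)|\leq C|\zeta||[\sigma,\xi]|$. So Lemma~\ref{lem:error}(3) and Proposition~\ref{prop:linear} give
\[
\|u-\langle u,\sigma\rangle\sigma\|_0\leq C\lambda^{-1}\|f\|_0,\qquad\|Q(\xi,\zeta\sigma)\|_0\leq C\lambda^{-1}\|\zeta\|_{L^\infty}\|f\|_0 .
\]
Here $u$ and $\xi$ are linear in $f$, and $\zeta$ is affine in $f$. Together with \eqref{eq:quadratic} and \eqref{eq:zeta}, these estimates show that $\|T(0)\|_0\leq C\lambda^{-3/2}$, and that $T$ has Lipschitz constant at most $C\lambda^{-1/2}$ on the ball $\|f\|_0\leq\lambda^{-1}$. So $T$ has a unique fixed point $f$ in this ball, and $\|f\|_0\leq C\lambda^{-3/2}$. For this $f$ we have $*F_A-d_A\Phi=-\beta(\cO)\sigma$. Property (1) follows from
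\[
|(\cO+\Pi e_D)(\alpha)|\leq\kappa\|Wu\|_{L^2}\|W^{-1}\alpha\|_{L^2}.
\]

\textbf{Continuity.} In a family $\lambda$ is fixed, and by Lemma~\ref{lem:continuity} the norms and the form $\mathcal B$ vary continuously with $z$. By dominated convergence, $e_D$ is continuous in $\|\cdot\|_*$. For fixed $f$, it follows that $Wu$ is continuous in $\|\cdot\|_{\mathcal E}$ and that $\zeta$ is continuous in $L^\infty$. Further, $W\xi$ is continuous in $L^2$ and bounded in $L^6$, hence continuous in $L^4$. So $T(f)$ is continuous in $z$. Since the contraction is uniform, the fixed point and $\cO$ are continuous as well.

\textbf{Regularity and asymptotics.} We have $\xi\in L^6_{loc}$, so $f=T(f)\in L^3_{loc}$ and $u\in L^3_{2,loc}$. Bootstrapping the elliptic equations for $u$ and $\zeta$ shows that $u$ is smooth, and that $\zeta$ is smooth off $S$. Since $\sigma$ vanishes near $S$, the pair $(A,\Phi)$ is smooth.

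Now consider a unit ball near infinity; in this paragraph the constants may depend on the solution. In a radial gauge, $A_\app$ has bounded coefficients with bounded derivatives. The $L^6$-norms of $u$ and $\xi$ on the ball are $O(e^{-\rho})$. By \eqref{eq:W1} and $f=T(f)$,
\[
|\nabla^*\nabla u|\leq C(\rho^2|u|+|\xi|+|\xi|^2),\qquad|\xi|\leq C(|\nabla u|+\rho|u|).
\]
Interior estimates in $L^3_2$ and then in $L^4_2\subset C^1$ give $|\nabla u|=O(\rho^4e^{-\rho})$. Near infinity $\Phi=(\phi+\varphi)\hat\sigma-d_{A_\app}^*u$, and $\varphi\to0$. Hence $|\Phi|=\phi+o(1)$, which gives the masses and the charges.

\textbf{Irreducibility.} For a reducible monopole, $\Phi$ is a harmonic function times a parallel unit section. Suppose that this happens for a sequence with $\lambda\to\infty$. In normal coordinates at $p_1$, the fields $\lambda_1^{-1}\Phi(x/\lambda_1)$ converge in $L^2_{loc}(\R^3)$ to the Higgs field of the PS monopole of mass $1$, because $\|\xi\|_{L^2}\leq C\lambda^{-3/2}$ and $\|\zeta\|_{L^\infty}\leq C$. The rescaled harmonic functions then subconverge to a harmonic function on $\R^3$ of absolute value $\coth r-1/r$. This contradicts Liouville's theorem.
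\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:positions}}

By Brouwer's theorem, a continuous map $z\mapsto\cO_z\in\cH^*$ on a solid ellipsoid in $\cH$ has a zero if $\cO_z(z)>0$ on the boundary. If $\cH=0$, there is nothing to check.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:gluing} to the families of Proposition~\ref{prop:family}. At a boundary point $\alpha$ we have $\cO_\alpha(\alpha)\geq1-C\lambda^{-3/2}>0$ once $\lambda$ is large. Hence each such family has a member with $\cO=0$, and this gives an irreducible smooth monopole with charges $\vec k$ and masses $\vec m$. On $\{\rho\leq R_0\}$, the function $|\Phi|-t$ is bounded in $L^2$, while $t=2\lambda\to\infty$. So we obtain infinitely many gauge equivalence classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positions}]
By the expansions in \cite[Sections 3.1 and 4.1]{WK}, the pair $(*d\phi_D,\phi_D)$ has the form described at the end of Subsection~\ref{sub:approxdirac}. Let $(F^0,\phi^0)$ be its normalization, with $r_0$ small. Its error $e_D^0$ satisfies $\Pi e_D^0=0$. By hypothesis,
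\[
|z|^2=4\pi\sum_i|z(p_i)|^2+\sum_jV_j^2c_j(z)^2
\]
defines a norm on $\cH$. For small $z\in\cH$, put $p_i(z)=\exp_{p_i}(z(p_i)^\sharp)$. Push $(F^0,\phi^0)$ forward by a diffeomorphism, supported near $S$ and smooth in $z$, which carries normal coordinates on $B_{2r_0}(p_i)$ to normal coordinates at $p_i(z)$ and is the identity for $z=0$. Then add $t+\sum_jV_jc_j(z)\chi_j$ to the Higgs field, where $\chi_j$ is a cut-off function supported in $U_j$, away from $S$, and equal to $1$ near infinity.

Since $k_j\geq0$, for large $t$ this is a family of approximate Dirac monopoles of scale $t/2$, with $\Lambda$ independent of $t$. Its masses $m_j+t+V_jc_j(z)$ have the required average. Stokes' theorem gives, as in Lemma~\ref{lem:distant},
\[
-\Pi e_D(z)=4\pi\sum_i\int_{p_i}^{p_i(z)}z+\sum_jV_j^2c_j(z)^2=|z|^2+O(|z|^3).
\]
We apply Theorem~\ref{thm:gluing} with $\mu=1$. On the sphere $|z|=t^{-1}$ we find $\cO_z(z)\geq t^{-2}-Ct^{-5/2}>0$. So $\cO$ vanishes at some $z$ with $|z|\leq t^{-1}$, and we obtain $(A_t,\Phi_t)$.

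As $t\to\infty$, we have $h\to-e_D^0$ in $\|\cdot\|_*$, so $\zeta$ converges uniformly to $(a^0,\varphi^0)=\mathcal G_0(-e_D^0)$. Also $\xi\to0$ in $L^2$, and $|\Phi_\app+\varphi\sigma|-(\phi+\varphi)$ has $L^2$-norm $O(t^{-1/2})$. Hence $|\Phi_t|-t\to\phi^0+\varphi^0$ in $L^2_{loc}$. Finally, $d(\phi^0+\varphi^0)=*(F^0+da^0)$. Thus $\phi^0+\varphi^0-\phi_D$ is bounded, is harmonic off $S$, and tends to $0$ at infinity. It therefore vanishes.
\end{proof}

\section{Optimality of the Bound}\label{sec:sharp}

Let $\overline X$ be a compact Riemann surface of genus $\gamma$, and let $X=\overline X\setminus\{q_1,\cdots,q_l\}$. Choose holomorphic coordinates $z_j$ centered at $q_j$, and a conformal metric on $X$ equal to $|dz_j/z_j|^2$ near $q_j$. Then $M=X\times(\R/2\Z)$ is ACyl, with
\[
\rho=-\log|z_j|,\qquad V_j=4\pi,\qquad b^2(M)=2\gamma+l-1 .
\]
We use the scattering map around the circle, as in the work of Cherkis--Kapustin (\cite{CK}) and Charbonneau--Hurtubise (\cite{CH}).

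\begin{proposition}\label{prop:trace}
If $M$ carries a monopole with positive charges $\vec k$ and masses $\vec m$, then there is a meromorphic function $\tau$ on $\overline X$, holomorphic on $X$, such that $|z_j^{k_j}\tau|\to e^{m_j}$ at each $q_j$.
\end{proposition}
\begin{proof}
Let $x+iy$ be a local holomorphic coordinate on $X$, and let $\theta$ be the coordinate on the circle. The Bogomolny equation gives $F_{y\theta}=\nabla_x\Phi$ and $F_{\theta x}=\nabla_y\Phi$. Hence $[\nabla_x+i\nabla_y,\nabla_\theta-i\Phi]=0$ on the associated rank $2$ bundle. So the trace $\tau$ of the monodromy of $\nabla_\theta-i\Phi$ around the circle is holomorphic on $X$. The eigenvalues of $i\Phi$ are $\pm\frac12|\Phi|$. Therefore, near $q_j$,
\[
|\tau|\leq2\exp\Big(\frac12\int_0^2|\Phi|\,d\theta\Big)=2e^{m_j+o(1)}|z_j|^{-k_j},
\]
and $z_j^{k_j}\tau$ extends holomorphically over $q_j$.

By Lemma~\ref{lem:degree}, there are points of $X$ tending to $q_j$ over which $\int_0^2|d_A\hat\Phi|\,d\theta\to0$. On the circle over such a point, choose unit sections of the two eigenlines of $\Phi$ which are parallel for the projected connections. In this frame the equation reads $v'=\frac12|\Phi|\operatorname{diag}(1,-1)v+Ev$, with $|E|\leq C|d_A\hat\Phi|$. By Duhamel's formula, its fundamental matrix at $\theta=2$ is
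\[
\exp\Big(\frac12\int_0^2|\Phi|\,d\theta\Big)\big(\operatorname{diag}(1,0)+o(1)\big).
\]
The frame closes up to a diagonal unitary matrix. So $|z_j^{k_j}\tau|\to e^{m_j}$ along these points, and this determines the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\gamma=\lfloor b/2\rfloor\geq1$. Let $\overline X$ be the curve $y^2=x^{2\gamma+1}-1$, and let $q_1$ be its point at infinity. The holomorphic form $\omega=dx/y$ vanishes to order $2\gamma-2$ at $q_1$ and nowhere else.

If $b=2\gamma$, take $l=1$ and $k_1=2\gamma-1$. A monopole with this charge would give a meromorphic form $\tau\omega$ with exactly one pole, which is simple. This contradicts the residue theorem.

If $b=2\gamma+1$, remove a second point $q_2$ and take $(k_1,k_2)=(2\gamma-1,1)$. Then $\tau\omega$ has simple poles at $q_1$ and $q_2$ and no others. Its residues have absolute values $C_1e^{m_1}$ and $C_2e^{m_2}$, where $C_1,C_2>0$ depend only on $\omega$ and the coordinates. The residue theorem gives $m_1-m_2=\log(C_2/C_1)$.
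\end{proof}

\begin{remark}
On these manifolds, $n\geq b^2(M)$ says that the divisor $\sum(k_j-1)q_j$ has degree at least $2\gamma-1$. This is the range in which the Riemann--Roch theorem lets one prescribe the leading coefficients of $\tau$ at the points $q_j$ on every curve. Theorem~\ref{thm:main} shows that the same bound suffices on every ACyl $3$-manifold.
\end{remark}

\end{document}
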